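\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\FF{\mathbb{F}}
\newcommand\RR{\mathbb{R}}
\newcommand\sT{\mathscr{T}}
\newcommand\nT{\mathrm{T}}
\newcommand\Sh{\operatorname{Sh}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Fun{\operatorname{Fun}}
\newcommand\HH{\operatorname{HH}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\tr{\operatorname{tr}}
\newcommand\id{\mathrm{id}}
\newcommand\uss{\underline{ss}}

\title{On the comparison of Tamarkin categories\\ with symplectic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

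\begin{document}

\maketitle

\begin{abstract}
Kuo, Shende and Zhang identified the Hochschild cohomology of the Tamarkin category of a Liouville domain in a cotangent bundle with filtered symplectic cohomology. We give a short proof, in which both sides are computed from one action window of one Hamiltonian.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Filtered symplectic cohomology attaches to a Liouville domain $\overline U$ and a real number $L$ the direct limit \cite{ViterboI,CFO}
\begin{equation}\label{eq:SH}
SH^*_{(-\infty,L)}(\overline U):=\varinjlim_{G} HF^*_{(-\infty,L)}(G).
\end{equation}
The Hamiltonians $G$ are defined on the completion $\widehat U$, are linear at infinity, and are negative on $\overline U$. The subscript means that only orbits of action less than $L$ are kept.

When $U$ lies in a cotangent bundle $T^*M$, there is a second invariant, built from sheaves. Fix a field $\FF$ of coefficients. For a sheaf $F$ on $M\times\RR$ with microsupport $ss(F)$, put
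\[\uss(F):=\{(q,\xi/\tau)\mid (q,t;\xi,\tau)\in ss(F),\ \tau>0\}\subseteq T^*M .\]
Following Tamarkin \cite{Tamarkin}, one forms the quotient
\[\sT(U):=\Sh(M\times\RR)/\{F\mid \uss(F)\cap U=\varnothing\}.\]
It is a module over $\sT:=\sT(point)$. Writing $\nT_L$ for translation by $L$ along $\RR$, the part of action at most $L$ in its Hochschild cochains is
\begin{equation}\label{eq:HH}
\HH^\bullet_\sT(\sT(U),(-\infty,L])=\Hom_{\End_\sT(\sT(U))}(\id,\nT_L).
\end{equation}

Kuo, Shende and Zhang \cite{KSZ} proved that the cohomology of \eqref{eq:HH} is \eqref{eq:SH}, a filtered counterpart of Ganatra's theorem on wrapped Fukaya categories \cite{Ganatra}. Their link between sheaves and holomorphic curves is a theorem of Guillermou and Viterbo \cite{GV}, which compares the two theories for a single compactly supported Hamiltonian. The work lies in passing from Hamiltonians to domains. In \cite{KSZ}, the projector onto $\sT(U)$ is expressed through a colimit of wrappings, and the action window is cut at a small $\epsilon>0$. Above $\epsilon$ one finds an inverse limit of Floer groups, which is related to \eqref{eq:SH} by a variant of a result from \cite{CFO}. Below $\epsilon$ one needs a vanishing result in negative action and a computation of $\mu hom$. The two ranges are then reassembled by matching long exact sequences. So the comparison of \cite{GV} is needed along a whole sequence of Hamiltonians, compatibly with continuation maps and connecting maps. We know of no other proof; recent work such as \cite{LZ} takes the result as an input.

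\vspace{2mm}
Our argument uses the comparison of \cite{GV} once, as a bare isomorphism of graded vector spaces. It starts from a function $H\geq0$ with $U=\{H>0\}$, and the sheaf quantization $K_s$ of its flow (\S\ref{sec:recollections}). Integrating $K_s$ over $s\geq0$ gives the projector onto $\sT(U)$. Taking the trace of $K_s$ gives a sheaf $W$ on the $(s,t)$-plane, which can be singular only where $t$ lies in the action spectrum $\Spec(-sH)$. The complex \eqref{eq:HH} is dual to the cohomology of $W$ along the horizontal ray $[0,\infty)\times\{L\}$. The group that appears in \cite{GV} is dual to its cohomology along a vertical segment $\{S\}\times(L,N]$. In \S\ref{sec:HH} we compare the two using the rectangle between them:

\begin{theorem}[Prop.~\ref{prop:rectangle}]\label{thm:window}
Let $M$ be closed, let $H\geq0$ be a compactly supported smooth function on $T^*M$, and let $U=\{H>0\}$. Let $S>0$ and $0<L<N$. Suppose that $L\notin\Spec(-sH)$ for $s\geq S$, and that $N\notin\Spec(-sH)$ for $0\le s\le S$. Then
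\[\HH^\bullet_\sT(\sT(U),(-\infty,L])\simeq\Hom(1_{[-N,-L)}\star K_S,\,K_0).\]
\end{theorem}

By \cite{GV}, the right side computes $HF^*_{(L,N)}(-SH)$. Note that the window lies \emph{above} $L$. It stays away from action $0$, where the degenerate orbits outside the support of $H$ sit, and this is why low action needs no separate treatment.

In \S\ref{sec:SH} we take $U$ to be a Liouville domain with radial coordinate $r$, take for $H$ a smoothing of $\max(1-r,0)$, and take $S$ slightly larger than $L$. The orbits in the window are then exactly those at the lower corner of the graph of $-SH$. They form the Floer complex of a Hamiltonian of slope $S$ on $\widehat U$, which computes \eqref{eq:SH}. With $\lambda=p\,dq$, the outcome is:

\begin{theorem}\label{thm:main}
Let $M$ be a closed manifold and $U\subseteq T^*M$ a relatively compact open set. Suppose that $(\overline U,\lambda+df)$ is a Liouville domain with interior $U$, for some $f\in C^\infty(T^*M)$. Then for every $L>0$ outside the action spectrum of $\partial U$,
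\[\HH^*_\sT(\sT(U),(-\infty,L])\simeq SH^*_{(-\infty,L)}(\overline U).\]
\end{theorem}

The case $f=0$ is \cite[Theorem 1.2]{KSZ}. Allowing $f$ costs nothing, and it admits, for instance, small Darboux balls. The Reeb flow may be degenerate. As in \cite{KSZ}, the assertion is an isomorphism of graded vector spaces for each $L$, and we make no claim about products or about varying $L$. Sign conventions are discussed in Remark~\ref{rem:signs}.

\vspace{2mm}
Apart from foundational material on sheaves and Floer complexes, we quote two theorems: sheaf quantization (Theorem~\ref{thm:GKS}) and the comparison for one Hamiltonian (Theorem~\ref{thm:GV}). Both are also inputs to \cite{KSZ}, and neither mentions a domain. We use no result of \cite{KSZ}.

Several of the ideas are borrowed. Building the projector from an autonomous flow is due to Chiu \cite{Chiu,ChiuFlow} and B.~Zhang \cite{BZhang}; our integral over $s\ge0$ is their formula with the Fourier transform carried out. Expressing \eqref{eq:HH} by the projector, and dually by its trace, is from \cite[\S7]{KSZ}. Bounds on the microsupport of such traces by an action spectrum appear in \cite{JZhang}. On the Floer side, windows $(L,\infty)$ for compactly supported Hamiltonians were used by Biran, Polterovich and Salamon \cite{BPS}. Weber \cite{Weber} showed that for disk bundles they see the loops of length at most $L$; see also \cite{BK}. Our contribution is Theorem~\ref{thm:window} and its use to join these two circles of ideas.

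\section{Some recollections on Tamarkin categories}\label{sec:recollections}

For a manifold $X$, let $\Sh(X)$ be the stable $\infty$-category of sheaves of complexes of $\FF$-vector spaces. All functors are derived. We use base change and the projection formula freely, and follow \cite{KS} for microsupports (see \cite{RS} for unbounded complexes). The constant sheaf on a locally closed set $Z$, extended by zero, is written $1_Z$. From now on $M$ is closed.

\subsection{\texorpdfstring{$\sT$}{T}-linear kernels}

Convolution $\star$ along $\RR$ makes $\Sh(\RR)$ a symmetric monoidal category acting on $\Sh(X\times\RR)$. The stalk of $1_{[0,\infty)}\star F$ at $(x,t)$ is $\Gamma_c(\{x\}\times(-\infty,t],F)$. We need the microlocal cutoff lemma in the following form.

\begin{lemma}[{\cite[\S5.2]{KS}, \cite{Tamarkin,GS}}]\label{lem:cutoff}
Let $F\in\Sh(X\times\RR)$, and let $\tau$ be the covector coordinate on $\RR$. Then
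\begin{align*}
ss(F)\subseteq\{\tau\le0\}&\iff\Gamma_c(\{x\}\times(-\infty,t],F)=0\ \text{ for all }(x,t),\\
ss(F)\subseteq\{\tau\ge0\}&\iff\Gamma_c(\{x\}\times[t,\infty),F)=0\ \text{ for all }(x,t).
\end{align*}
\end{lemma}

The map $1_{[0,\infty)}\to1_{\{0\}}$ is idempotent for $\star$, and by the lemma the functor $1_{[0,\infty)}\star-$ kills exactly the sheaves with $\uss(F)=\varnothing$. We therefore identify $\sT(T^*X)$ with the image of this functor in $\Sh(X\times\RR)$. The functor is right adjoint to the inclusion of its image, and it does not change $\uss$. In these terms $\nT_L=1_{[L,\infty)}\star-$, and $\sT(U)$ is the quotient of $\sT(T^*M)$ by the objects with $\uss(F)\cap U=\varnothing$.

Recall the K\"unneth equivalence $\Sh(X)\otimes\Sh(Y)\simeq\Sh(X\times Y)$ \cite[Prop.~2.30]{Volpe}. Tensoring the adjunction between $\sT$ and $\Sh(\RR)$ with $\Sh(X)$ gives $\sT(T^*X)\simeq\Sh(X)\otimes\sT$. Also $\Sh(M)$ is self-dual: if $\Delta\subseteq M^2$ is the diagonal, then $1_\Delta$ and $\Gamma_c(\Delta,-)$ satisfy the triangle identities, by base change. Hence the colimit-preserving $\sT$-linear endofunctors of $\sT(T^*M)$ are
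\begin{equation}\label{eq:kernels}
\End_\sT(\sT(T^*M))\simeq\Fun^L(\Sh(M),\Sh(M)\otimes\sT)\simeq\Sh(M^2)\otimes\sT\simeq\sT(T^*M^2).
\end{equation}
A kernel $E$ acts by $F\mapsto E\circ F$, which is composition in $M$ and convolution in $\RR$. We do not distinguish kernels from their functors. Thus $\id=1_{\Delta\times[0,\infty)}$ and $\nT_L=1_{\Delta\times[L,\infty)}$.

The $\sT$-module structure on $\sT(U)$ is the one that makes the quotient functor linear; its existence will also follow from Proposition~\ref{prop:projector}. In \cite[\S7.3]{KSZ}, the left side of \eqref{eq:HH} is defined as the complex of maps from $1_{[-L,\infty)}$ to the $\sT$-valued endomorphism object of $\id_{\sT(U)}$. By the definition of that object, this is $\Hom(\nT_{-L},\id)=\Hom(\id,\nT_L)$, as in \eqref{eq:HH}.

\subsection{Quantization of an autonomous flow}

Our conventions are $\iota_{X_G}d\lambda=-dG$ for Hamiltonian vector fields and $\int\gamma^*\lambda-\int_0^1G(\gamma(z))\,dz$ for the action of a $1$-periodic orbit $\gamma$ of $G$. The set of these actions, over all free homotopy classes, is $\Spec(G)$.

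Let $H\in C_c^\infty(T^*M)$ have flow $\varphi_s$, and set
\[A(s,x):=\int_0^s\big(H-\lambda(X_H)\big)(\varphi_u(x))\,du .\]
If $\varphi_s(x)=x$, then $z\mapsto\varphi_{-sz}(x)$ is a $1$-periodic orbit of $-sH$ with action $A(s,x)$. Write $\sigma$ for the covector coordinate dual to $s$.

\begin{theorem}[Guillermou--Kashiwara--Schapira \cite{GKS}]\label{thm:GKS}
There is a locally bounded sheaf $K\in\sT(T^*(\RR_s\times M^2))$, with restrictions $K_s\in\sT(T^*M^2)$, such that:
\begin{enumerate}
\item[(i)] $K_0\simeq\id$, and over $\RR^2$ we have $K\circ K\simeq m^*K$, where $m(s,s')=s+s'$.
\item[(ii)] At a point $(s,q,q',t;\sigma,\xi,\xi',\tau)$ of $ss(K)$, either $\sigma=\tau=0$, or $\tau>0$ and the point $x=(q,-\xi/\tau)$ satisfies
\[\varphi_s(x)=(q',\xi'/\tau),\qquad t=A(s,x),\qquad\sigma=-\tau H(x).\]
\item[(iii)] Let $F\in\sT(T^*M)$. At a point of $ss(K\circ F)$, either $\sigma=\tau=0$ or $\tau>0$, and
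\[\uss(K\circ F)=\{(s,-H(x),\varphi_s(x))\mid s\in\RR,\ x\in\uss(F)\}\subseteq T^*\RR\times T^*M.\]
\end{enumerate}
\end{theorem}

This is the quantization of the homogeneous Hamiltonian $\tau H(q,\xi/\tau)$, which extends by zero across $\tau=0$; see \cite[Thm.~3.7, Props.~3.12 and A.6]{GKS} and \cite[\S\S2.1--2.3]{Guillermou}. The group law in (i) is the uniqueness statement for two-parameter families \cite[Rem.~3.9]{GKS}. The kernel $K_S$ is the quantization of the time-one flow of $SH$.

\section{Hochschild cohomology}\label{sec:HH}

Throughout this section $H\geq0$ is compactly supported, $U=\{H>0\}$, and $K$ is as in Theorem~\ref{thm:GKS}.

\subsection{Projector via a half-line of times}

For $B\in\Sh(\RR_s)$, let $\kappa(B)\in\sT(T^*M^2)$ be the proper pushforward of $B\otimes K$ along $\RR_s$. Then $\kappa(1_{\{s\}})=K_s$, and the group law gives
\begin{equation}\label{eq:kappa}
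\kappa(B)\circ\kappa(B')\simeq\kappa(B\star B').
\end{equation}
Applying $\kappa$ to the fiber sequence $1_{[0,\infty)}\to1_{\{0\}}\to1_{(0,\infty)}[1]$ defines a fiber sequence of kernels
\[P\xrightarrow{\ \eta\ }\id\longrightarrow Q .\]

\begin{proposition}\label{prop:projector}
The functor $P$ identifies $\sT(U)$, $\sT$-linearly, with its image in $\sT(T^*M)$. Moreover,
\[\HH^\bullet_\sT(\sT(U),(-\infty,L])\simeq\Hom_{\sT(T^*M^2)}(P,\nT_L).\]
\end{proposition}

\begin{proof}
Half-open intervals have no compactly supported cohomology, so $1_{[0,\infty)}\star1_{(0,\infty)}=0$. By \eqref{eq:kappa}, $P\circ Q=Q\circ P=0$, so $P\eta$ and $\eta P$ are isomorphisms. By the dual of \cite[Prop.~5.2.7.4]{HTT} we have $P=j\rho$, where $j$ is the inclusion of the image of $P$ and $\rho$ is its right adjoint. The functor $\rho$ exhibits this image as the quotient of $\sT(T^*M)$ by $\ker P$. Since $P$ and $\eta$ are given by kernels, the adjunction is $\sT$-linear and both adjoints preserve colimits.

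We compute $\ker P$. By \eqref{eq:kappa}, $K_s\circ P\simeq\kappa(1_{[s,\infty)})$. So $P\circ F=0$ if and only if $\kappa(1_{[s,\infty)})\circ F=0$ for all $s$. On stalks, this says
\[\Gamma_c([s,\infty)\times\{(q,t)\},\,K\circ F)=0\quad\text{for all }(s,q,t).\]
By Lemma~\ref{lem:cutoff}, applied in the variable $s$, this holds if and only if $\sigma\geq0$ on $ss(K\circ F)$. By Theorem~\ref{thm:GKS}(iii), that means $H\le0$ on $\uss(F)$, that is, $\uss(F)\cap U=\varnothing$. So the image of $P$ is $\sT(U)$.

Finally, full faithfulness of $j$ and the adjunction give
\[\Hom(\id_{\sT(U)},\nT_L)\simeq\Hom(j,\nT_Lj)\simeq\Hom(j\rho,\nT_L),\]
and by \eqref{eq:kernels} the last term can be computed on kernels.
\end{proof}

\subsection{Trace of the flow}

Let $\omega_M$ be the dualizing complex of $M$, a shifted local system of rank one. For a kernel $E$, define $\tr(E)\in\Sh(\RR_t)$ by restricting $E$ to $\Delta\times\RR$, tensoring with $\omega_M$, and pushing forward along $M$. Since $\nT_c=1_{[0,\infty)}\star1_{\Delta\times\{c\}}$, adjunction and Verdier duality give
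\begin{equation}\label{eq:duality}
\Hom(E,\nT_c)\simeq\Hom(E,1_{\Delta\times\{c\}})\simeq\Hom(E|_{\Delta\times\{c\}}\otimes\omega_M,\omega_M)\simeq(\tr(E)_c)^\vee .
\end{equation}
The same three operations, applied to the family $K$, produce a sheaf $W$ on the plane $\RR_s\times\RR_t$. For a locally closed subset $Z$ of the plane, write
\[\langle Z\rangle:=\Gamma_c(Z,W|_Z).\]

\begin{lemma}\label{lem:two}
For $L<N$ and any $S$, we have
\begin{align*}
\HH^\bullet_\sT(\sT(U),(-\infty,L])&\simeq\big\langle[0,\infty)\times\{L\}\big\rangle^\vee,\\
\Hom(1_{[-N,-L)}\star K_S,K_0)&\simeq\big\langle\{S\}\times(L,N]\big\rangle^\vee .
\end{align*}
\end{lemma}

\begin{proof}
The three operations commute with restriction and with proper pushforward in $s$ and $t$, hence also with convolution. For the first line, use Proposition~\ref{prop:projector} and \eqref{eq:duality} with $E=P$ and $c=L$. For the second, use \eqref{eq:duality} with $c=0$, together with the formula $(1_{[-N,-L)}\star B)_0=\Gamma_c((L,N],B)$ for $B\in\Sh(\RR)$.
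\end{proof}

\begin{lemma}\label{lem:ssW}
We have $ss(W)\subseteq\{\sigma\le0\le\tau\}$. If $t\notin\Spec(-sH)$, then $W$ is locally constant near $(s,t)$.
\end{lemma}

\begin{proof}
Let $(s,t;\sigma,\tau)\in ss(W)$. We apply the estimates for proper direct images and for arbitrary inverse images \cite[Prop.~5.4.4, Cor.~6.4.4]{KS}. They give a point $q\in M$ and a sequence $(s_n,q_n,q_n',t_n;\sigma_n,\xi_n,\xi_n',\tau_n)$ in $ss(K)$ such that, in a chart around $q$,
\[(s_n,t_n;\sigma_n,\tau_n)\to(s,t;\sigma,\tau),\qquad q_n,q_n'\to q,\qquad\xi_n+\xi_n'\to0 .\]
By Theorem~\ref{thm:GKS}(ii), $\tau_n\geq0$ and $-\tau_n\max H\le\sigma_n\le0$. These inequalities pass to the limit, which proves the first claim.

They also show that if $(\sigma,\tau)\neq0$, then $\tau>0$. In that case, put $x_n=(q_n,-\xi_n/\tau_n)$ for large $n$, so that $\varphi_{s_n}(x_n)=(q_n',\xi_n'/\tau_n)$ and $t_n=A(s_n,x_n)$. If a subsequence of $x_n$ converges, its limit $x$ satisfies $\varphi_s(x)=x$ and $t=A(s,x)$. Otherwise $x_n$ eventually leaves the support of $H$, so $t=0$, which is the action of a constant orbit outside the support. In both cases $t\in\Spec(-sH)$.

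So if $t\notin\Spec(-sH)$, then $ss(W)$ contains no nonzero covector over $(s,t)$. Being closed and conic, it contains none over a neighborhood, and $W$ is locally constant there \cite[Prop.~5.4.5]{KS}.
\end{proof}

\subsection{Moving the action window}

Together with Lemma~\ref{lem:two}, the next statement proves Theorem~\ref{thm:window}.

\begin{proposition}\label{prop:rectangle}
Let $S>0$ and $0<L<N$. Suppose that $L\notin\Spec(-sH)$ for $s\geq S$, and that $N\notin\Spec(-sH)$ for $0\le s\le S$. Then
\[\big\langle[0,\infty)\times\{L\}\big\rangle\simeq\big\langle\{S\}\times(L,N]\big\rangle .\]
\end{proposition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!20] (0,1.2) rectangle (2.4,3);
\draw[->] (0,0)--(6.2,0) node[below]{$s$};
\draw[->] (0,0)--(0,3.6) node[left]{$t$};
\draw[very thick,->] (0,1.2)--(6,1.2);
\draw[very thick] (2.4,1.2)--(2.4,3);
\draw[dashed] (0,3)--(2.4,3);
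\draw[dotted] (2.4,0)--(2.4,1.2);
\node[left] at (0,1.2) {$L$};
\node[left] at (0,3) {$N$};
\node[below] at (2.4,0) {$S$};
\node at (1.2,2.1) {$R$};
\node[below] at (4.4,1.2) {\small Hochschild};
\node[right] at (2.4,2.2) {\small Floer};
\end{tikzpicture}
\caption{The ray, the segment, and the rectangle $R=[0,S)\times(L,N]$.}
\end{figure}

\begin{proof}
For $Z'$ closed in $Z$ there is a fiber sequence $\langle Z\setminus Z'\rangle\to\langle Z\rangle\to\langle Z'\rangle$. Call $Z$ \emph{null} if $\langle Z\rangle=0$. There are two sources of null sets.

First, by Lemmas~\ref{lem:ssW} and~\ref{lem:cutoff}, the rays $(-\infty,s]\times\{t\}$ and $\{s\}\times[t,\infty)$ are null. Taking differences, so are all segments $(a,b]\times\{t\}$ and $\{s\}\times[a,b)$. By base change, the sets fibered in such segments are null. In particular, so are
\[[0,S)\times[L,N)\qquad\text{and}\qquad(0,S]\times(L,N].\]
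Second, a half-open interval on which $W$ is locally constant is null. By Lemma~\ref{lem:ssW}, the hypotheses, and $\Spec(0)=\{0\}$, this applies to
\[[S,\infty)\times\{L\},\qquad[0,S)\times\{N\},\qquad\{0\}\times(L,N].\]

It follows that $[0,S)\times[L,N]$ and $[0,S]\times(L,N]$ are null, each being a union of two of these five sets. Both contain $R=[0,S)\times(L,N]$ as an open subset, with complements $[0,S)\times\{L\}$ and $\{S\}\times(L,N]$ respectively. Therefore
\[\big\langle[0,\infty)\times\{L\}\big\rangle\simeq\big\langle[0,S)\times\{L\}\big\rangle\simeq\langle R\rangle[1]\simeq\big\langle\{S\}\times(L,N]\big\rangle .\qedhere\]
\end{proof}

\section{Comparison to symplectic cohomology}\label{sec:SH}

Now let $U$ and $L$ be as in Theorem~\ref{thm:main}, and put $\theta=\lambda+df$. Actions of loops are the same for $\theta$ and for $\lambda$. The Liouville flow of $\theta$ gives a coordinate $r:\widehat U\to[0,\infty)$, vanishing on the skeleton, with $\overline U=\{r\le1\}$ and $\theta=r\,\theta|_{\partial U}$ off the skeleton. Let $\mathcal A\subseteq[0,\infty)$ consist of $0$ and the periods of the closed Reeb orbits on $\partial U$. This set is closed and does not contain $L$, so we may fix
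\[S>L\quad\text{with}\quad[L,S]\cap\mathcal A=\varnothing .\]

The comparison between sheaves and Floer theory enters through the following statement.

\begin{theorem}[Guillermou--Viterbo {\cite[Thm.~E.1]{GV}}, based on \cite{ViterboSheaves}]\label{thm:GV}
Let $G\in C_c^\infty(T^*M)$, and let $K(G)$ be the quantization of its time-one flow. If $0<a<b<\infty$ lie outside $\Spec(-G)$, then
\[H^*\Hom(1_{[-b,-a)}\star K(G),\,\id)\simeq HF^*_{(a,b)}(-G).\]
\end{theorem}

In \cite{GV} the left side is written as the cohomology of the internal Hom for $\star$ with supports in $M^2\times[-b,-a)$, which is the same by adjunction. The right side is written there as the Lagrangian Floer cohomology of the graph and the diagonal. For windows not containing $0$ this is Hamiltonian Floer cohomology, by \cite[\S5.2]{BPS} and \cite[Lemma 3.2]{ViterboII}. The normalization is the one used in \cite[\S8]{KSZ}.

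\begin{remark}\label{rem:signs}
Gradings and signs on $T^*M$ are those of Theorem~\ref{thm:GV}, and on $\widehat U$ they are obtained by restriction to $\overline U$. If $\FF$ has characteristic $2$ or $M$ is spin, the signs are the usual ones (compare \cite[\S3.2]{Asano}). For general $M$ and $\FF$, the theorem has to be read with signs twisted by a rank one local system on the loop space, as for the Viterbo isomorphism \cite{Kragh,Abouzaid}. This point is not discussed in \cite{KSZ}. No step below depends on the convention, so Theorem~\ref{thm:main} holds for every $M$, $\FF$ and convention for which Theorem~\ref{thm:GV} does. The proof in \cite{KSZ} has the same dependence.
\end{remark}

\subsection{Floer theory recollections (and two lemmas)}

The complex $CF^*_{(a,b)}(G)$ is generated by the $1$-periodic orbits with action in $(a,b)$, where $a,b\notin\Spec(G)$. Its differential counts solutions $u(y,z)$ on $\RR\times S^1$ of $\partial_yu+J(\partial_zu-X_G)=0$, with input at $y=+\infty$, and it lowers action. We use it for compactly supported $G$ on $T^*M$ with $a>0$, and for $G$ on $\widehat U$ linear at infinity with slope outside $\mathcal A$. If the orbits in the window are degenerate, one first perturbs $G$ slightly near them. The action bounds below are strict, so they survive this perturbation.

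For $G\le G'$, homotopies with $\partial_yG_y\le0$ define continuation maps $HF^*_{(a,b)}(G)\to HF^*_{(a,b)}(G')$, compatible with composition. On $\widehat U$, the total group $HF^*(G)$ depends only on the slope of $G$, and continuation maps between Hamiltonians of equal slope are isomorphisms on it. For these foundations see \cite{ViterboI,BPS,CFO}.\footnote{Allowing $G\le0$ on $\overline U$ in \eqref{eq:SH}, as \cite{KSZ} do, gives the same limit. Indeed, $HF^*_{(-\infty,L)}(G-\delta)\to HF^*_{(-\infty,L)}(G)$ is an isomorphism for small $\delta>0$.}

If $G=g(r)$, an orbit at level $r$ traces a Reeb orbit of period $\ell=g'(r)\in\mathcal A$ (we only use $g'\geq0$), and its action is
\begin{equation}\label{eq:action}
r\ell-g(r).
\end{equation}

We use the no-escape lemma of Abouzaid and Seidel \cite[Lemma 7.2]{AS}, in the form of \cite[Lemma 2.2]{CO}. We recall the proof, to make clear that the Hamiltonian may be arbitrary away from $\partial V$.

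\begin{lemma}\label{lem:escape}
Let $V=\{r\le r_0\}$, viewed in $\widehat U$ or, if $r_0<1$, in $T^*M$. Suppose that near $\partial V$ the Hamiltonian $G$ is a function of $r$ and $dr\circ J=-\theta$. Then every Floer cylinder with both ends in the interior of $V$ lies in $V$. The same holds for a monotone homotopy that is stationary near $\partial V$.
\end{lemma}

\begin{proof}
Suppose $u$ leaves $V$. After increasing $r_0$ slightly, the preimage $\Sigma$ of the closure of the complement of $V$ is a nonempty compact surface with boundary, and $\partial_yu$ does not vanish identically on it. Let $i$ be the complex structure of the cylinder. Then
\[0<\int_\Sigma|\partial_yu|^2\le\int_{\partial\Sigma}(u^*\theta-G\,dz)=\int_{\partial\Sigma}\theta(du-X_G\,dz)=-\int_{\partial\Sigma}d(r\circ u)\circ i\le0 .\]
The second inequality is Stokes' theorem and monotonicity. The first equality holds because $G$ and $\theta(X_G)$ are constant on $\partial V$ and $\int_{\partial\Sigma}dz=0$. The second equality is Floer's equation. The last inequality holds because $r\circ u$ increases into $\Sigma$. This is a contradiction.
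\end{proof}

The next fact is well known and goes back to \cite{ViterboI}.

\begin{lemma}\label{lem:slope}
If $G_0$ is a Hamiltonian on $\widehat U$ of slope $S$ at infinity, then $HF^*(G_0)\simeq SH^*_{(-\infty,L)}(\overline U)$.
\end{lemma}

\begin{proof}
Let $\ell_0<L$ be the largest element of $\mathcal A\cap[0,S]$. Consider the Hamiltonians $G=g(r)$ with $g$ convex, linear at infinity of slope outside $\mathcal A$, equal to $-\delta$ on $[0,1]$, and with $g'=S$ near $1+\delta$. Here $\delta>0$ is any number with $(1+\delta)\ell_0+\delta<L$. These Hamiltonians are cofinal in \eqref{eq:SH}.

Put $V=\{r\le1+\delta\}$. An orbit of $G$ in $V$ has $\ell\le\ell_0$, so by \eqref{eq:action} its action is less than $L$. An orbit outside $V$ has $\ell>S$, and by convexity its action is at least $\ell-g(1)>L$.

Let $G^S\le G$ agree with $G$ on $V$ and continue with slope $S$. The complexes $CF^*(G^S)=CF^*_{(-\infty,L)}(G^S)$ and $CF^*_{(-\infty,L)}(G)$ have the same generators. Choose a monotone homotopy between $G^S$ and $G$ that is stationary on a neighborhood of $V$. By Lemma~\ref{lem:escape}, all cylinders between these generators stay in $V$. There the continuation equation is translation invariant, so its rigid solutions are the trivial ones. Hence the continuation map
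\[HF^*(G^S)\to HF^*_{(-\infty,L)}(G)\]
is an isomorphism.

The profile of $G^S$ is $\min_{r'\le r}\big(g(r')+S(r-r')\big)$, so $G_1\le G_2$ implies $G_1^S\le G_2^S$. The isomorphisms above therefore identify the cofinal system with the system of groups $HF^*(G^S)$. In the latter all slopes equal $S$, so all maps are isomorphisms and every term is isomorphic to $HF^*(G_0)$.
\end{proof}

\subsection{Choice of Hamiltonian}

Fix $\epsilon>0$ with $(1-2\epsilon)S>L$. Choose a smooth function $\beta:[0,\infty)\to[0,1]$ that vanishes near $0$, equals $1$ on $[\epsilon,1-\epsilon]$, is positive and nonincreasing on $[1-\epsilon,1)$, and vanishes on $[1,\infty)$. Set
\[h(r):=\int_r^\infty\beta,\qquad H:=h(r)\ \text{ on }\overline U,\qquad H:=0\ \text{ on }T^*M\setminus\overline U .\]
Then $H\geq0$ is smooth and compactly supported, and $U=\{H>0\}$. Put $V:=\{r\le1/2\}$.

\begin{lemma}\label{lem:orbits}
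\begin{enumerate}
\item[(a)] For $s\geq0$, we have $\Spec(-sH)\subseteq[0,s]$.
\item[(b)] For $s\geq S$, we have $L\notin\Spec(-sH)$.
\item[(c)] The orbits of $-SH$ in $V$ have action greater than $L$, and all its other orbits have action less than $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orbits outside $U$ are constant, of action $0$. By \eqref{eq:action}, an orbit of $-sH$ at level $r<1$ has $\ell=s\beta(r)\in\mathcal A$ and action $c=s\,(r\beta(r)+h(r))$.

If $r\le\epsilon$, then $1-2\epsilon\le h(r)\le1-r$, so
\begin{equation}\label{eq:inner}
(1-2\epsilon)s\le c\le s .
\end{equation}
If $r\geq\epsilon$, then $h(r)\le(1-r)\beta(r)$, since $\beta$ is nonincreasing there. Also $r\beta(r)+h(r)\geq(1-\epsilon)\beta(r)$. This is clear for $r\geq1-\epsilon$, and for smaller $r$ it follows from $\beta(r)=1$ and $h(r)\geq1-\epsilon-r$. So
\begin{equation}\label{eq:outer}
(1-\epsilon)\ell\le c\le\ell\le s .
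\end{equation}

This proves (a). For $s\geq S$, \eqref{eq:inner} gives $c>L$. In \eqref{eq:outer}, either $\ell<L$ and $c<L$, or $\ell>S$ and $c>L$. This proves (b). When $s=S$ the alternative $\ell>S$ is impossible, and there are no orbits with $\epsilon\le r\le1-\epsilon$ because $S\notin\mathcal A$. This proves (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $N>S$. By Lemma~\ref{lem:orbits}(a) and (b), Theorem~\ref{thm:window} applies to $H$, and $L,N\notin\Spec(-SH)$. Combining it with Theorem~\ref{thm:GV} for $G=SH$, we get
\[\HH^*_\sT(\sT(U),(-\infty,L])\simeq H^*\Hom(1_{[-N,-L)}\star K_S,K_0)\simeq HF^*_{(L,N)}(-SH).\]

Near $\partial V$ the function $-SH$ is linear in $r$ with slope $S$. Let $G_0$ be the Hamiltonian on $\widehat U$ that agrees with $-SH$ on $V$ and continues with this slope. By Lemma~\ref{lem:orbits}(a) and (c), the generators of $CF^*_{(L,N)}(-SH)$ are exactly the orbits in $V$, and these are all the orbits of $G_0$. Use the same perturbation and the same almost complex structure near $V$ for both Hamiltonians, with $dr\circ J=-\theta$ near $\partial V$. By Lemma~\ref{lem:escape}, both differentials count only cylinders in $V$, so the two complexes are equal. With Lemma~\ref{lem:slope}, we conclude that
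\[HF^*_{(L,N)}(-SH)\simeq HF^*(G_0)\simeq SH^*_{(-\infty,L)}(\overline U).\]
This proves the theorem. \hfill$\square$

\end{document}
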